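\documentclass[reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bt}{\mathbf{t}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[Endpoint boundary $\e$-regularity]{Endpoint boundary $\e$-regularity criteria for the 3D Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a suitable weak solution in a half cylinder, vanishing on the flat boundary, is regular if the velocity alone is small in $L^t_qL^x_r$, where $2/q+3/r<2$ and $q>2$. The criterion persists on the line $2/q+3/r=2$ in a Lorentz-type norm; in particular, smallness in $L_{5/2,1}$ suffices. If the pressure is small in $L_1$, every $q>1$ is allowed. A family of vortex rings shows that the corresponding interior estimate is false above this line. These results improve the boundary criteria of Dong and Wang and the interior criteria of He--Wang--Zhou and Kwon.
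\end{abstract}
\maketitle

\section{Introduction and main results}

We study the incompressible Navier-Stokes equations
\begin{equation}\label{NS}
\partial_tu+u\cdot\nabla u-\Delta u+\nabla p=0,\qquad \Div u=0
\end{equation}
in the unit cylinder $Q=(-1,0)\times B$ or in the half cylinder $Q^+=Q\cap\{x_3>0\}$. In the second case we impose
\begin{equation}\label{BC}
u=0\quad\text{on }\{x_3=0\}.
\end{equation}
Our question is which norms of a suitable weak solution (see Section \ref{sws}) have to be small, at a single scale, for the solution to be regular.

In the interior, the criterion of Caffarelli, Kohn, and Nirenberg \cite{CKN} requires smallness of $u$ in $L_3$ and of the pressure. After the work of Guevara and Phuc \cite{GP}, He, Wang, and Zhou \cite{HWZ} showed that smallness of $\|u\|_{L^t_qL^x_r}+\|p\|_{L_1}$ suffices when $2/q+3/r<2$. The pressure was removed by Wolf \cite{Wo} for $q=r=3$, by Wang, Wu, and Zhou \cite{WWZ} for $q=r>5/2$, and by Kwon \cite{Kw} for $q,r>2$ with $2/q+3/r<2$. The boundary theory was developed by Seregin \cite{Se}, and the closest earlier result is the following.

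\begin{theorem}[Dong--Wang \cite{DW}]\label{thmDW}
Suppose that $2/q+3/r<2$, $2<q<\infty$, $3/2<r<\infty$, and
$$
\frac1{\tilde q}<1-\frac1q\cdot\frac{(1/r-1/2)_+}{1/r-1/6}.
$$
A suitable weak solution in $Q^+$ is regular in $\overline{Q^+(1/2)}$ if $\|u\|_{L^t_qL^x_r(Q^+)}+\|p\|_{L^t_{\tilde q}L^x_1(Q^+)}$ is sufficiently small. The same holds for any $\tilde q>1$ if the norm of $u$ is replaced by the energy norm.
\end{theorem}

Dong and Wang asked whether $\tilde q=1$ is possible and whether the restriction on $\tilde q$ can be dropped. One cannot remove the pressure by copying the interior proofs, because the Caccioppoli inequality without pressure is false at a no-slip boundary \cite{CK}; see also \cite{CLT}. Following \cite{ABP}, Li \cite{Li} recently gave a criterion without pressure in a bounded domain, for solutions which are smooth before the final time and small in $L_4$ on the whole domain.

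We remove the smallness of the pressure from Theorem \ref{thmDW} and reach the line $2/q+3/r=2$. Set
$$
\|u\|_{\Lambda_{q,r}}=\int_0^\infty\big\|1_{\{|u|>\lambda\}}\big\|_{L^t_qL^x_r}\,d\lambda .
$$
For $q=r$ this is the Lorentz norm of $L_{q,1}$, up to a constant factor. We say that $u$ is \emph{regular} in a closed cylinder if it is continuous there, and is H\"older continuous there in case $p\in L^t_{\tilde q}L^x_1$ for some $\tilde q>1$.

\begin{theorem}\label{thm1}
Let $2<q<\infty$ and $2/q+3/r=2$. There are constants $\e_0,N>0$, depending only on $q$, with the following property. If $(u,p)$ is a suitable weak solution of \eqref{NS}-\eqref{BC} in $Q^+$ and $\|u\|_{\Lambda_{q,r}(Q^+)}\le\e_0$, then $u$ is regular in $\overline{Q^+(1/2)}$ and
\begin{equation}\label{main}
\|u\|_{L_\infty(Q^+(1/2))}\le N\|u\|_{\Lambda_{q,r}(Q^+)}+N\min\big\{\|u\|_{L^t_\infty L^x_1(Q^+)},\|p\|_{L_1(Q^+)}\big\}.
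\end{equation}
The same statement holds with $Q$ in place of $Q^+$.
\end{theorem}

\begin{corollary}\label{cor}
For $2<q\le\infty$, $r\le\infty$, and $2/q+3/r<2$, Theorem \ref{thm1} holds with $L^t_qL^x_r$ in place of $\Lambda_{q,r}$, the constants depending on $q$ and $r$.
\end{corollary}

For instance, smallness of $\sup_t\int_{B^+}|u|^2\,dx$ alone implies regularity, so both $\nabla u$ and $p$ can be deleted from the energy criterion of \cite{DW}. Consider the shear flows $u=(U(t,x_3),0,0)$, $p=-F'(t)x_1$, where $U_t-U_{33}=F'$ and $U(t,0)=0$ (cf.\ \cite{SS}). A tall narrow bump $F$ shows that the last term of \eqref{main} is needed. An absolutely continuous $F$ which is not H\"older continuous shows that $p\in L_1$ does not give H\"older continuity.

When the pressure is small in $L_1$, the restriction $q>2$ disappears as well.

\begin{theorem}\label{thm2}
Let $1<q<\infty$ and $2/q+3/r=2$. There are constants $\e_0,N>0$, depending only on $q$, such that every suitable weak solution of \eqref{NS}-\eqref{BC} in $Q^+$ with
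$$
Y:=\|u\|_{\Lambda_{q,r}(Q^+)}+\|p\|_{L_1(Q^+)}\le\e_0
$$
is regular in $\overline{Q^+(1/2)}$ and satisfies $|u|\le NY$ there. One may replace $Q^+$ by $Q$. One may also replace $\Lambda_{q,r}$ by $L^t_qL^x_r$ for any $q,r\in[1,\infty]$ with $2/q+3/r<2$; the constants then depend on $q$ and $r$.
\end{theorem}

Already in the interior, the line cannot be crossed.

\begin{theorem}\label{thm3}
Let $q,r\in[1,\infty]$ and $2/q+3/r>2$. There are Lipschitz continuous suitable weak solutions $(u_n,p_n)$ in $Q$, with bounded pressures, such that
$$
\|u_n\|_{L^t_qL^x_r(Q)}+\|u_n\|_{L^t_\infty L^x_1(Q)}+\|p_n\|_{L_1(Q)}\to0,\qquad |u_n(0,0)|\to\infty .
$$
\end{theorem}

Thus $5/2$ is the critical exponent for the estimate: it holds under smallness in $L_{5/2,1}$, and in $Q$ it fails under smallness in $L_q$ for every $q<5/2$. We do not decide whether smallness in $L_{5/2}$ itself suffices, nor whether the pressure can be removed when $q\le2$. Theorem \ref{thm3} disproves the uniform bound; it does not produce a singularity. The same line is critical for scalar equations with divergence-free drift, see Albritton and Dong \cite{AD}.

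As in \cite{Se,DW}, we write $u=v+h$, where $h$ solves the homogeneous Stokes system. The new point is to localize the nonlinear term by the adjoint of a solenoidal cut-off. This makes $h$ \emph{linear} in $u$, like the harmonic parts in \cite{Wo,Kw}, while the pressure of $v$ is controlled by $u\cdot\nabla u$. The gradient of $h$ is out of control, but its conormal derivatives are not, and these are enough to estimate $u\cdot\nabla h$. We therefore iterate on a norm of $u\cdot\nabla u$ instead of the energy. To reach the endpoint, we choose the gaps between the cylinders according to the distribution function of $u$, using a device modeled on Tao's frequency envelopes \cite{Tao}. For Theorem \ref{thm2} we estimate the pressure flux with a thin boundary corrector, in the spirit of Hopf's extension \cite[Chapter IX]{Ga}.

Section \ref{sec2} contains notation and the quoted tools, and Section \ref{sec3} the linear estimates. Theorems \ref{thm1} and \ref{thm2} are proved in Sections \ref{sec4} and \ref{sec5}, and Theorem \ref{thm3} in Appendix \ref{app}. The letters $N$ and $\kappa$ stand for positive constants which depend only on the exponents involved and may increase from one line to the next.

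\section{Preliminaries}\label{sec2}

\subsection{Notation}
To treat boundary and interior cylinders together, we fix $x_0\in\overline{\R^3_+}$ and put
$$
\Omega_\rho=B(x_0,\rho)\cap\R^3_+,\qquad Q_\rho=(-\rho^2,0)\times\Omega_\rho .
$$
The flat boundary $B(x_0,\rho)\cap\{x_3=0\}$ may be empty. No constant will depend on $x_0$. A \emph{cut-off for $Q_\rho\subset Q_R$} is a smooth function with values in $[0,1]$ which equals $1$ on $Q_\rho$, vanishes near $t=-R^2$ and near $\partial B(x_0,R)$, and has the usual bounds in terms of $R-\rho$. We write $x=(x',x_3)$, denote tangential derivatives by $D'$, $\nabla'$, $\Delta'$, and put $d(x)=\min\{x_3,1\}$.

We abbreviate the norm of $L^t_qL^x_r$ by $\|\cdot\|_{q,r}$, and also by $\|\cdot\|_{\bp}$, where $\bp=(1/q,1/r)$. Let
$$
\|w\|_V=\|w\|_{\infty,2}+\|\nabla w\|_{2,2},\qquad
\cE=\{(\xi_1,\xi_2):2\xi_1+3\xi_2=3/2,\ 0<\xi_1<1/2\}.
$$
On $Q_R$, $1/2\le R\le1$, we have $\|w\|_{\be}\le N\|w\|_V$ for all $\be\in\overline{\cE}$.

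Minkowski's inequality gives $\|u\|_{q,r}\le\|u\|_{\Lambda_{q,r}}$. For $\sigma>1$, Chebyshev's inequality gives $\|1_{\{|u|>\lambda\}}\|_{q/\sigma,r/\sigma}\le\min\{N,(\|u\|_{q,r}/\lambda)^\sigma\}$ on $Q_1$, and hence
\begin{equation}\label{emb}
\|u\|_{\Lambda_{q/\sigma,r/\sigma}}\le N\|u\|_{q,r}.
\end{equation}
If $2/q+3/r<2$, we may lower $q$ and $r$ so that they are finite and $\sigma=2/(2/q+3/r)$ is close to $1$. If $q>2$, we can keep $q/\sigma>2$. Thus \eqref{emb} reduces Corollary \ref{cor} and the last claim of Theorem \ref{thm2} to the endpoint statements.

\subsection{Suitable weak solutions}\label{sws}
A pair $(u,p)$ is a suitable weak solution in $Q_R$ if $\|u\|_V<\infty$, $p\in L_1$, $u=0$ on the flat boundary, \eqref{NS} holds in the sense of distributions, and
\begin{equation}\label{LEI}
2\int|\nabla u|^2\psi\le\int|u|^2(\psi_t+\Delta\psi)+\int(|u|^2+2p)\,u\cdot\nabla\psi ,
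\end{equation}
with summable integrands, for all smooth $\psi\ge0$ vanishing near $t=-R^2$, $t=0$, and $\partial B(x_0,R)$. This class contains that of \cite{DW} for every $\tilde q\ge1$.

We say that $(u,p)$ \emph{solves the Stokes system with force $f$} in $Q_R$ if $u\in L^t_\infty L^x_s$ and $\nabla u,f\in L_s$ for some $s>1$, $p\in L_1$, $u=0$ on the flat boundary, $\Div u=0$, and $\partial_tu-\Delta u+\nabla p=f$.

\subsection{Known results}
We use the following facts, in which $1<a,b,s<\infty$.

(S) \cite{GS} For $F\in L^t_aL^x_b((-1,0)\times\R^3_+)$, the Stokes system in the half space with force $F$ and zero initial and boundary data has a unique solution $(v,\nabla p_v)$ with
$$
\big\||v|+|\nabla v|+|D^2v|+|\partial_tv|+|\nabla p_v|\big\|_{a,b}\le N\|F\|_{a,b}.
$$
The solutions for different exponents are consistent.

(B) \cite[Section III.3]{Ga}, \cite{CM} The convex set $\Omega_R$ contains a ball of radius $R/2$. For a smooth $\omega$ supported in this ball, the Bogovski\u\i\ operator
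$$
\cB_\omega g(x)=\int g(y)(x-y)\int_1^\infty\omega(y+\tau(x-y))\tau^2\,d\tau\,dy
$$
maps $L_s(\Omega_R)$ to $\mathring W^1_s(\Omega_R)$ and $\mathring W^1_s(\Omega_R)$ to $\mathring W^2_s(\Omega_R)$. We fix $\omega$ with $\int\omega=1$ and write $\cB=\cB_\omega$. Then $\Div\cB g=g$ if $\int g=0$. Translating $x$, $y$, and $\omega$ simultaneously shows that $\partial_j\cB g=\cB\partial_jg+\cB_{\partial_j\omega}g$ for $g\in\mathring W^1_s$. By duality, $\cB^*$ is bounded on $L_b$, and for $b<3$ it maps $L_b$ to $L_{b^*}$, where $1/b^*=1/b-1/3$.

(N) \cite{AG} On a bounded Lipschitz domain and for any integer $l$, if $g,\nabla g\in W^{l-1}_s$, then $g\in W^l_s$, with the corresponding estimate.

We also use the local estimate for the Neumann problem: if $U$ is harmonic in $B^+$, then
\begin{equation}\label{Neu}
\|\nabla U\|_{C^k(B^+(1/2))}\le N\|\partial_3U(\cdot,0)\|_{C^{k+1}}+N\inf_{c\in\R}\|U-c\|_{L_1(B^+)}.
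\end{equation}

\section{Local estimates for the Stokes system}\label{sec3}

In this section $1/8\le\rho<R\le1$ and $\delta=R-\rho$. Norms are taken over $Q_R$ unless otherwise indicated.

\begin{lemma}\label{lem1}
Let $(u,p)$ solve the Stokes system in $Q_R$ with force $f\in L^t_aL^x_b$, $1<a,b<\infty$, and let $\eta$ be a cut-off for $Q_\rho\subset Q_R$. Let $(v,p_v)$ be given by {\rm(S)} with
\begin{equation}\label{force}
F=\eta f-(\cB^*f)\nabla\eta ,
\end{equation}
where $p_v$ has zero mean in $\Omega_R$. Then $h=u-v$, $p_h=p-p_v$ solve the homogeneous Stokes system in $Q_\rho$, and for all $m,s\in(1,\infty)$,
\begin{gather}
\big\||v|+|\nabla v|+|D^2v|+|\partial_tv|+|\nabla p_v|\big\|_{a,b}\le N\delta^{-1}\|f\|_{a,b},\label{v1}\\
\|v\|_{m,s}\le N\delta^{-\kappa}\|u\|_{m,s}.\label{v2}
\end{gather}
If $f=0$, then moreover
\begin{equation}\label{tan}
\|D'u\|_{L^t_mL^x_s(Q_\rho)}\le N\delta^{-\kappa}\|u\|_{m,s}.
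\end{equation}
\end{lemma}

\begin{proof}
Since $F=f$ in $Q_\rho$, the first assertion and \eqref{v1} follow from (S) and (B). For $\varphi\in C_0^\infty(Q_R)$, use (S) to solve the backward problem
$$
-\partial_t\Phi-\Delta\Phi+\nabla\Pi=\varphi,\quad\Div\Phi=0,\quad\Phi|_{x_3=0}=0,\quad\Phi|_{t=0}=0
$$
in the half space, with $\Pi$ of zero mean in $\Omega_R$. The function $g=\nabla\eta\cdot\Phi$ has zero mean, and both $g$ and $D'g$ vanish on $\partial\Omega_R$. So $\Psi=\eta\Phi-\cB g$ is solenoidal and vanishes on $\partial\Omega_R$, and its gradient vanishes on the curved part of $\partial\Omega_R$. Also $\partial_t\Psi$ and $D^2\Psi$ are summable to every finite power. Smooth compactly supported solenoidal fields are dense among the solenoidal fields of $\mathring W^1_\sigma(\Omega_R)$, $1<\sigma<\infty$, so $\Psi$ is an admissible test function. Using $-\int\eta u\cdot\nabla\Pi=\int\Pi u\cdot\nabla\eta$, we get
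\begin{equation}\label{dual}
\int v\cdot\varphi=\int F\cdot\Phi=\int f\cdot\Psi=-\int u\cdot(\partial_t+\Delta)\Psi=\int u\cdot(\eta\varphi+\cR),
\end{equation}
where
$$
\cR=\Pi\nabla\eta-\Phi(\partial_t+\Delta)\eta-2\nabla\eta\cdot\nabla\Phi+(\partial_t+\Delta)\cB g .
$$
By (S), (B), and the Poincar\'e inequality, the zero extension of $\cR$ to the half space satisfies
$$
\|\cR\|_{m',s'}+\|D'\cR\|_{m',s'}\le N\delta^{-\kappa}\|\varphi\|_{m',s'}.
$$
Here the formula for $\partial_j\cB g$, $j=1,2$, is used to bound $D'\Delta\cB g$. Now \eqref{v2} follows by duality. If $f=0$, then $v=0$. We shrink $R$ slightly, apply \eqref{dual} to a tangential derivative of the mollification of $u$ in $x'$, and move this derivative onto $\cR$. This gives \eqref{tan}.
\end{proof}

For a solution $h$ of the homogeneous system we put
$$
M(t)=\sup_{\Omega_\rho}\big(|h|+|D'h|+d\,|\partial_3h|+|h_3|/d\big).
$$
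If $u=v+h$, then in $Q_\rho$ we have the pointwise bound
\begin{equation}\label{conv}
|u\cdot\nabla h|\le|u'||D'h|+\frac{|u_3|}{d}\,d\,|\partial_3h|\le NM\Big(\frac{|v|}{d}+M\Big).
\end{equation}

\begin{lemma}\label{lem2}
Let $(h,p_h)$ solve the homogeneous Stokes system in $Q_R$.

{\rm(i)} For $1<m\le\infty$, we have $\|M\|_{L_m(-\rho^2,0)}\le N\delta^{-\kappa}\|h\|_{m,1}$.

{\rm(ii)} For $1<m<\infty$, we have
$$
\|h\|_{L_\infty(Q_\rho)}+\|p_h\|_{L^t_1C^1(Q_\rho)}+\|\partial_th\|_{L^t_1L^x_2(Q_\rho)}\le N\delta^{-\kappa}\big(\|p_h\|_{1,1}+\|h\|_{m,1}\big).
$$
Moreover, $\nabla h\in L_2(Q_\rho)$ and $h$ is continuous in $\overline{Q_\rho}$. It is H\"older continuous there if $p_h\in L^t_{\tilde q}L^x_1$ for some $\tilde q>1$.
\end{lemma}

\begin{proof}
It suffices to prove the lemma with $A=\|h\|_{m,s}$ in place of $\|h\|_{m,1}$, for every $s\in(1,\infty)$. Indeed, this version shows that $h$ is bounded in smaller cylinders. Then $\|h\|_{m,2}^2\le\|h\|_{m,\infty}\|h\|_{m,1}$, Young's inequality, and the iteration lemma \cite[Chapter V, Lemma 3.1]{Gi} give the stated version.

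We cover $Q_\rho$ by at most $N\delta^{-5}$ interior cylinders and half cylinders of radius comparable to $\delta$, and rescale. In an interior cylinder all claims are immediate, because $\curl h$ is caloric, $\Delta h=-\curl\curl h$, and $p_h$ is harmonic. It remains to consider $Q^+$, and we are free to shrink this half cylinder a fixed number of times.

\emph{Step 1: a smooth potential.} Let $m<\infty$. Repeated application of \eqref{tan} to tangential mollifications gives $\|D'^jh\|_{m,s}\le N_jA$ for all $j$. By Chebyshev's inequality there is a Lebesgue time $t_0$ with $\|D'^jh(t_0)\|_{L_s}\le N_jA$ for all $j$, after increasing $N_j$. The function $P(t)=\int_{t_0}^tp_h$ is harmonic in $x$, and
$$
\nabla P(t)=h(t_0)-h(t)+\Delta\int_{t_0}^th .
$$
Hence all tangential derivatives of $\nabla P$ are bounded in $L^t_mW^{-2}_s$. Since $\partial_3\nabla P=(\nabla'\partial_3P,-\Delta'P)$, so are all its spatial derivatives. By (N) and the Sobolev embedding,
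\begin{equation}\label{P}
\|\nabla P\|_{L^t_mC^k}\le N_kA\quad\text{for all }k,
\end{equation}
up to the flat boundary.

\emph{Step 2: the boundary layer.} The field $W=h+\nabla P$ is caloric. On the flat boundary $W=\nabla P$. Also $\partial_3W_3=\partial_3^2P$ there in the sense of distributions, because $\partial_3h_3=-\nabla'\cdot h'$. Let $\Gamma$ be the heat kernel, $K=-2\partial_3\Gamma$, and let $*$ denote convolution in $(t,x')$. With a cut-off $\chi(t,x')$, put $g=\chi\nabla P|_{x_3=0}$ and $g_1=\chi\partial_3^2P|_{x_3=0}$. Then
\begin{equation}\label{W}
W=K*g+W^{(1)},\qquad W_3=-2\Gamma*g_1+W^{(2)},
\end{equation}
where $W^{(1)}$ and $W^{(2)}$ are caloric and have zero Dirichlet and Neumann data, respectively, where $\chi=1$. By reflection, each of their derivatives is bounded by $NA$ in a smaller half cylinder. Next,
$$
\int_{\R^2}\big(K+x_3|\partial_3K|\big)(\tau,x',x_3)\,dx'\le N\min\{x_3^{-2},x_3\tau^{-3/2}\}.
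$$
The right-hand side decreases in $\tau$ and its integral is independent of $x_3$. So $|K*g|+|D'K*g|+x_3|\partial_3K*g|$ is bounded by $N$ times the maximal function of $t\mapsto\|g(t)\|_{C^1}$. Together with \eqref{P} and $|h_3|\le Nx_3\sup|D'h|$, this proves (i) for $m<\infty$.

\emph{Step 3: the case $m=\infty$.} On the flat boundary, \eqref{W} reads
\begin{equation}\label{I}
\partial_3P=-Ig_1+W^{(2)},\qquad Ig_1(t)=\int_0^\infty(\pi\tau)^{-1/2}e^{\tau\Delta'}g_1(t-\tau)\,d\tau .
\end{equation}
We use \eqref{P} with $m=4$. Since $\tau^{-1/2}\in L_{4/3}(0,1)$, the trace of $\partial_3P$ is bounded in $L^t_\infty C^k$. Since $\|K(\tau)\|_{L_1(\R^3_+)}=(\pi\tau)^{-1/2}$, the field $W$, and hence $\nabla P=W-h$, is bounded in $L^t_\infty L^x_1$. Now \eqref{Neu} gives \eqref{P} with $m=\infty$, and Step 2 applies again.

\emph{Step 4: proof of {\rm(ii)}.} Let $\mu=1$, or $\mu=\tilde q$ for the last claim. In the latter case we may assume $\tilde q\le m<\infty$ and take $s$ close to $1$, so that $A<\infty$. Put $A'=A+\|p_h\|_{\mu,1}$. We have $\|P(\cdot)-P(\cdot-\tau)\|_{\mu,1}\le\tau A'$. Interpolating in $x$ between this and \eqref{P} with large $k$, we get
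$$
\|g_1(\cdot)-g_1(\cdot-\tau)\|_{L^t_\mu C^6}\le N\tau^{3/4}A',\qquad 0<\tau<1 .
$$
The formula
$$
(\partial_t-\Delta')Ig_1(t)=\frac1{2\sqrt\pi}\int_0^\infty\tau^{-3/2}\big(g_1(t)-e^{\tau\Delta'}g_1(t-\tau)\big)\,d\tau
$$
and \eqref{I} then bound the trace of $\partial_t\partial_3P$ in $L^t_\mu C^4$. Applying \eqref{Neu} to difference quotients of $P$ in time, we find $\|\nabla p_h\|_{L^t_\mu C^1}\le NA'$, and so $\|p_h\|_{L^t_\mu C^2}\le NA'$.

Thus $\nabla P$ and $g$, the latter with a smaller cut-off, belong to $W^1_\mu$ in time with values in $C^1$. Therefore $h=K*g+W^{(1)}-\nabla P$ is continuous, is bounded by $NA'$, and is H\"older continuous if $\mu>1$. The norm of $\int K(\tau,x',x_3)\,dx'$ in $L_2(dx_3)$ is $N\tau^{-3/4}$, which is integrable near $0$. This bounds $K*\partial_tg$, and hence $\partial_th$, in $L^t_1L^x_2$. Finally, $\Delta h=\partial_th+\nabla p_h\in L^t_1L^x_2$ and $h\in L_\infty$ imply $\nabla h\in L_2$ in a smaller half cylinder.
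\end{proof}

\begin{lemma}\label{lem3}
In Lemma \ref{lem1}, let $(u,p)$ be a suitable weak solution and $f=-u\cdot\nabla u$, and assume $p_vu\in L_1$. Then for all test functions $\psi\ge0$ as in \eqref{LEI} for the cylinder $Q_\rho$,
\begin{equation}\label{LEIv}
2\int|\nabla v|^2\psi\le\int|v|^2(\psi_t+\Delta\psi)+\int\big(|v|^2u+2p_vv\big)\cdot\nabla\psi-2\int(u\cdot\nabla h)\cdot v\,\psi .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lem2}, near the support of $\psi$ we have $M\in L_\infty$, $\nabla h\in L_2$, and $p_h\in L^t_1C^1$. In particular $\nabla p\in L_1$. We mollify the equations for $u$ and $h$ in time and test them with the mollified $h\psi$ and $u\psi$. In the limit,
\begin{align*}
2\int\nabla u:\nabla h\,\psi&=\int u\cdot h\,(\psi_t+\Delta\psi)-\int(u\cdot\nabla u+\nabla p)\cdot h\,\psi-\int\nabla p_h\cdot u\,\psi,\\
2\int|\nabla h|^2\psi&=\int|h|^2(\psi_t+\Delta\psi)-2\int\nabla p_h\cdot h\,\psi .
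\end{align*}
Add the second identity to \eqref{LEI} and subtract twice the first. The pressure terms add up to $2\int(pu-ph-p_hv)\cdot\nabla\psi=2\int p_vv\cdot\nabla\psi$. For the cubic terms we use
$$
\int(|u|^2-|v|^2)\,u\cdot\nabla\psi=-\int\psi\,u\cdot\nabla(2u\cdot h-|h|^2)=-2\int\big((u\cdot\nabla u)\cdot h+(u\cdot\nabla h)\cdot v\big)\psi .
$$
The last integrand is summable by \eqref{conv} and Hardy's inequality.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec4}

Let $1<q<\infty$, $2/q+3/r=2$, and $\by=(1/q,1/r)$. For a function with $\|u\|_{\Lambda_{q,r}(Q_1)}\le1$, put $\alpha_0=1$ and $\alpha_j=2^j\|1_{\{|u|>2^j\}}\|_{\by}$ for $j\ge1$. Then $\sum_j\alpha_j\le3$. With a small $\gamma\in(0,1/4)$, define for $J\ge0$
$$
e_J=\sum_{j\ge0}2^{-\gamma|j-J|}\alpha_j,\qquad X_J=2^{J/4}e_J^{3/4},\qquad\mu_J=e_J/X_J,\qquad\delta_J=c_0e_J .
$$
We have $2^{-\gamma J}\le e_J\le3$, $2^{-\gamma}\le e_{J+1}/e_J\le2^\gamma$, and $X_J\ge1$. We choose $c_0=c_0(\gamma)\le1$ so that $\sum_J\delta_J\le1/4$. For given $\kappa,\epsilon>0$ and sufficiently small $\gamma$,
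\begin{equation}\label{small}
\delta_J^{-\kappa}X_J^{-\epsilon}\to0\quad\text{as }J\to\infty,\text{ uniformly in }u .
\end{equation}
We shall use \eqref{small} for finitely many pairs $(\kappa,\epsilon)$ which do not depend on $\gamma$. So $\gamma$ can be fixed in terms of $q$.

\begin{lemma}\label{lem4}
Let $\bp=\beta\by+(1-\beta)\be$ with $0\le\beta<1$ and $\be\in\cE$. Let $w$ be a function on $Q_R$, $1/2\le R\le1$, and put $Z=\|w\|_V+X_J$.

{\rm(a)} If $\beta>0$ and $\gamma$ is small, then $\|w1_{\{|w|\le2|u|\}}\|_{\bp}\le N\mu_J^\beta Z$.

{\rm(b)} If $\beta>0$, there is $\beta'\in(\beta,1)$ with $\|w1_S\|_{\bp}\le N\|w1_S\|_{q,\infty}^{\beta'}\|w\|_V^{1-\beta'}$ for all sets $S$.

{\rm(c)} For $\sigma>0$, there is $\beta'\in(\beta,1)$ with $\|w\|_{\bp+(0,\sigma)}\le N\|w\|_{\by}^{\beta'}\|w\|_V^{1-\beta'}$.
\end{lemma}

\begin{proof}
For $|\tau|\le\tau_0$, with $\tau_0\le\min\{\beta,1-\beta\}/8$ small, the relation $\bp=(\beta+3\tau)\by+(1-\beta-4\tau)\be_\tau$ defines a point $\be_\tau\in\cE$. Let $S_j$ be the part of $\{|w|\le2|u|\}$ where $2^j<|u|\le2^{j+1}$, the lower bound being omitted for $j=0$. On $S_j$ we have $|w|\le N2^{j(\beta+4\tau)}|w|^{1-\beta-4\tau}$, so by H\"older's inequality
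$$
\|w1_{S_j}\|_{\bp}\le N2^{j(\beta+4\tau)}(2^{-j}\alpha_j)^{\beta+3\tau}Z^{1-\beta-4\tau}.
$$
Take $\tau=\tau_0$ for $j\le J$ and $\tau=-\tau_0$ for $j>J$. Since $\alpha_j\le2^{\gamma|j-J|}e_J$, the right-hand side is at most
$$
N2^{-(\tau_0-\gamma)|j-J|}\mu_J^\beta Z\,(X_J/Z)^{\beta+4\tau}.
$$
Summation proves (a) if $\gamma\le\tau_0/2$.

For (b) and (c), take $\beta'$ slightly larger than $\beta$, and choose $\be'\in\cE$ near $\be$ so that $\beta'\by+(1-\beta')\be'$ has the same first coordinate as $\bp$. H\"older's inequality applies, because the inequality required of the second coordinates is strict when $\beta'=\beta$.
\end{proof}

The next proposition is the main step. It takes the place of the missing Caccioppoli inequality.

\begin{proposition}\label{prop}
Let $2<q<\infty$ and $2/q+3/r=2$. There is $\e_1=\e_1(q)\in(0,1)$ such that every suitable weak solution in $Q_1$ with $Y:=\|u\|_{\Lambda_{q,r}(Q_1)}\le\e_1$ can be written in $Q_{3/4}$ as $(u,p)=(v,p_v)+(h,p_h)$. Here $(h,p_h)$ solves the homogeneous Stokes system, and on $Q_{3/4}$
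$$
\|v\|_V\le NY,\qquad\|v\|_{\infty,1}+\|p_v\|_{1,1}\le NY^2 .
$$
\end{proposition}

\begin{proof}
We divide $u$ and $p$ by $Y>0$ and keep the same letters. Then $\|u\|_{\Lambda_{q,r}}=1$, the force is $f=-Yu\cdot\nabla u$, and the cubic terms in \eqref{LEIv} acquire the factor $Y$.

\emph{Exponents.} The point $\by^*=(1/2,5/6)-\by$ lies in $\cE$. We write $\by^*=\beta\be+(1-\beta)\be'$ with $\be,\be'\in\cE$ as follows. If $q\ge4$, take $\beta=1/2$ and $\be=\be'=\by^*$. If $q<4$, take $\be=\by-(0,1/6)$ and a small $\beta>0$. Put
$$
\bc=(1-\beta)\by+\beta\be,\qquad\bt=\beta\by+(1-\beta)\be',\qquad(1/a,1/b)=\bc+(1/2,1/2).
$$
In the two cases $\bc=(1/4,5/12)$ and $\bc=(1/q,1/r-\beta/6)$. Hence
$$
1/2+1/q\le1/a<1,\quad a<q/2,\quad1<b<3/2,\quad(1/a,1/b^*)=\bc+(1/2,1/6)=(1,1)-\bt .
$$
We shall iterate on
$$
G(R)=\|u\cdot\nabla u\|_{L^t_aL^x_b(Q_R)}+\||u|^2\|_{L^t_aL^x_{b^*}(Q_R)}.
$$
Note that $G(1)\le N\|u\|_V\|u\|_{\bc}<\infty$. Let $G_J=\mu_J^{1-\beta}X_J^2=e_J^{1-\beta}X_J^{1+\beta}$, so that $G_J\to\infty$ and $G_J\le2G_{J-1}$. We claim that there are $K\ge1$, $\e_1$, and $J_0\ge1$, depending only on $q$, such that for $J\ge J_0$ and $3/4\le\rho<R=\rho+\delta_J\le1$,
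\begin{equation}\label{claim}
G(R)\le KG_J\quad\Longrightarrow\quad G(\rho)\le KG_{J-1}.
\end{equation}

\emph{Estimates for $v$.} Write $\delta=\delta_J$ and apply Lemma \ref{lem1} to $Q_{\rho+2\delta/3}\subset Q_R$. Define $M$ on $Q_{\rho+\delta/3}$. By \eqref{v2} and Lemma \ref{lem2}(i),
\begin{equation}\label{M}
\|v\|_{\by}+\|M\|_{L_q}\le N\delta^{-\kappa}.
\end{equation}
Let $\phi$ be a cut-off for $Q_\rho\subset Q_{\rho+\delta/3}$, and put $w=\phi v$, $X=\|w\|_V$, and $Z=X+X_J$. At each point $|w|\le2|u|$ or $|w|\le2M$. Therefore Lemma \ref{lem4}(a),(b), \eqref{M}, and \eqref{small} give, for large $J$,
\begin{equation}\label{wt}
\|w\|_{\bt}\le N\mu_J^\beta Z,\qquad\|w\|_{\bc}\le N\mu_J^{1-\beta}Z .
\end{equation}
The point $\bp_0=(1/2-1/q,1/2)$ lies strictly above $\by^*$, as $q>2$. By Lemma \ref{lem4}(c), for some $\epsilon>0$,
\begin{equation}\label{low}
\|w\|_{\bt+(0,1/3)}\le N\delta^{-\kappa}Z^{1-\beta-\epsilon},\qquad\|w\|_{\bp_0}\le N\delta^{-\kappa}Z^{1-\epsilon}.
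\end{equation}

Split $p_v=p_1+p_2$ according to the two terms in \eqref{force}, each with zero mean. By (S), (B), and the Sobolev-Poincar\'e inequality, applied for $p_2$ with the exponent $b^*<3$,
$$
\|p_1\|_{(1,1)-\bt}\le NYG(R),\qquad\|p_2\|_{(1,1)-\bt-(0,1/3)}\le N\delta^{-1}G(R).
$$
In particular $p_vu\in L_1$. In \eqref{LEIv} take $\psi=\phi^2$ times an approximation of $1_{\{t<t_1\}}$. By \eqref{conv},
$$
X^2\le N\int_{Q_{\rho+\delta/3}}\Big(\delta^{-2}|v|^2+\delta^{-1}\big(Y|u||v|+|p_v|\big)|w|+M\frac{|w|}d|w|+M^2|w|\Big).
$$
Now $|v|^2+|u||v|\le N(|u|^2+M^2)$, $\|M^2\|_{L_a}\le N\delta^{-\kappa}$, and $\|w/d\|_{2,2}\le NX$ by Hardy's inequality. Hence
$$
X^2\le NY\delta^{-1}G(R)\|w\|_{\bt}+N\delta^{-\kappa}\Big(G(R)\big(1+\|w\|_{\bt+(0,1/3)}\big)+\|w\|_{\bt}+X\|w\|_{\bp_0}+X+1\Big).
$$
Suppose $G(R)\le KG_J$. Since $\delta^{-1}G_J\mu_J^\beta=X_J^2/(c_0X_J)$ and $G_J\le NZ^{1+\beta}$, estimates \eqref{wt} and \eqref{low} yield, with a possibly smaller $\epsilon$,
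$$
X^2\le N_1KYZ^2+NK\delta^{-\kappa}Z^{2-\epsilon}.
$$
If $N_1K\e_1\le1/8$ and $J$ is large in terms of $K$, the right-hand side is at most $Z^2/4$ by \eqref{small}. Thus
\begin{equation}\label{X}
X\le X_J .
\end{equation}

\emph{Estimates for $G$.} In $Q_\rho$ we have $u\cdot\nabla u=w\cdot\nabla w+h\cdot\nabla w+u\cdot\nabla h$ and $|u|^2\le2|w|^2+2M^2$. By \eqref{conv}, \eqref{M}, \eqref{wt}, and \eqref{X}, for large $J$,
$$
G(\rho)\le NX\|w\|_{\bc}+N\delta^{-\kappa}(X+1)\le N_2G_J ,
$$
where $N_2\ge1$ is independent of $K$. We fix $K=2N_2$, then $\e_1$, and then $J_0$. This proves \eqref{claim}.

Choose $J_1>J_0$ with $G(1)\le KG_{J_1}$, and apply \eqref{claim} for $J=J_1,J_1-1,\dots,J_0$, starting from $R=1$. All radii remain at least $3/4$, because $\sum\delta_J\le1/4$. In the last step $\delta^{-1}$, $G(R)$, and $X$ are bounded in terms of $q$ alone. So $\|v\|_{V(Q_{3/4})}\le N$, and \eqref{v1} gives $\|v\|_{\infty,b}+\|p_v\|_{1,1}\le NY$. Multiplying by $Y$ finishes the proof.
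\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
We prove the theorem in $Q_1$ for arbitrary $x_0$. Let $Y=\|u\|_{\Lambda_{q,r}(Q_1)}$. Fix $s>r$ so close to $r$ that $1/s>1/r-1/6$ and that \eqref{emb} embeds $L^t_qL^x_s$ into a space allowed in Proposition \ref{prop}. For $z=(t,x)\in Q_{5/8}$ and $\rho\le1/16$, put
$$
Q(z,\rho)=(t-\rho^2,t)\times(B(x,\rho)\cap\R^3_+),\qquad C(\rho)=\rho^{1-2/q-3/s}\|u\|_{L^t_qL^x_s(Q(z,\rho))}.
$$
By Proposition \ref{prop} and Lemma \ref{lem2}(i), $C(1/16)\le NY$.

\emph{Decay.} Suppose that $C=C(\rho)$ is small. Rescale $Q(z,\rho)$ to unit size and apply Proposition \ref{prop}. Since $\by-(0,1/6)\in\cE$, interpolation between the two bounds for $v$ gives $\|v\|_{q,s}\le NC^{1+\epsilon}$ for some $\epsilon>0$. Lemma \ref{lem2}(i) gives $\|h\|_{q,\infty}\le NC$ on the cylinder of radius $1/2$. Thus for $\theta\le1/2$,
$$
C(\theta\rho)\le N\theta^{1-2/q}C(\rho)+N\theta^{-1}C(\rho)^{1+\epsilon}.
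$$
As $q>2$, we can fix $\theta$, and then $\e_0$, so that $C_k:=C(\rho_k)$, $\rho_k=\theta^k/16$, satisfies $C_{k+1}\le C_k/2$ for all $k$.

\emph{Boundedness.} Let $u=v_k+h_k$ be the decomposition at scale $\rho_k$, in the original variables. Put $m_k=\|h_k\|_{L_\infty(Q(z,\rho_k/2))}$ and $c_k=C_k/\rho_k$. The spatial averages of $|v_k|$ are bounded by $NC_k^2/\rho_k$, uniformly in time. The difference $h_{k+1}-h_k=v_k-v_{k+1}$ solves the homogeneous Stokes system in $Q(z,3\rho_{k+1}/4)$. Lemma \ref{lem2}(i) with $m=\infty$ and the above bound for $\|v\|_{q,s}$ give
$$
m_{k+1}\le m_k+NC_kc_k,\qquad c_{k+1}\le Nm_k+NC_k^\epsilon c_k .
$$
For small $\e_0$, the second inequality implies $\max_{j\le k}c_j\le c_0+N\max_{j\le k}m_j$, where $c_0$ now denotes the first term of $(c_k)$. The first implies $\max_{j\le k}m_j\le m_0+NY\max_{j\le k}c_j$. Hence $\sup_kc_k\le N(c_0+m_0)$. The average of $|u|$ over $Q(z,\rho_k)$ is at most $Nc_k$, so $|u(z)|\le N(c_0+m_0)$ for a.e.\ $z\in Q_{5/8}$. Finally $c_0\le NY$, and the two parts of Lemma \ref{lem2} give
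$$
m_0\le NY+N\min\{\|u\|_{\infty,1},\|p\|_{1,1}\}.
$$
This proves \eqref{main}.

\emph{Continuity.} Now $u\cdot\nabla u\in L_2(Q_{5/8})$. Apply Lemma \ref{lem1} with $a=b=2$. Then $v,\nabla v\in L_{10/3}$ by the parabolic embedding, and $M\in L_\infty$ by Lemma \ref{lem2}(i). By \eqref{conv} and Hardy's inequality, $u\cdot\nabla u\in L_{10/3}$ in a smaller cylinder. Apply Lemma \ref{lem1} again, with $a=b=10/3$. The new $v$ is H\"older continuous because $10/3>5/2$, and Lemma \ref{lem2}(ii) applies to the new $h$. Thus $u$ is regular in $\overline{Q_{1/2}}$.
\end{proof}

\section{A boundary regularity criterion for $1<q\le2$}\label{sec5}

\begin{proof}[Proof of Theorem \ref{thm2}]
By Theorem \ref{thm1}, we may assume $1<q\le2$. Take $x_0=0$ for $Q^+$, and $x_0=(0,0,2)$ for $Q$. Divide $u$ and $p$ by $Y$, so that $\|u\|_{\Lambda_{q,r}}+\|p\|_{1,1}=1$ and $f=-Yu\cdot\nabla u$. We claim that for small $Y$, all $J\ge J_0(q)$, and $3/4\le\rho<R=\rho+\delta_J\le1$,
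\begin{equation}\label{claim2}
\|u\|_{V(Q_R)}\le X_J\quad\Longrightarrow\quad\|u\|_{V(Q_\rho)}\le X_J/2\le X_{J-1}.
\end{equation}
Iterating as before, we then get $\|u\|_{V(Q_{3/4})}\le NY$ for the original solution. The theorem follows from Corollary \ref{cor} with $(q,r)=(\infty,2)$, which was proved for arbitrary centers, and a covering of $\overline{Q_{1/2}}$.

To prove \eqref{claim2}, write $X=X_J$ and $\delta=\delta_J$, and let $A\lesssim A'$ mean $A\le N\delta^{-\kappa}A'$. Since $(1/3,1/3)=\by/3+2\be/3$ for some $\be\in\cE$, Lemma \ref{lem4}(a) gives
\begin{equation}\label{cubic}
\delta^{-1}\|u\|_{3,3}^3\le N\delta^{-1}\mu_JX^3\le NX^2 .
\end{equation}
Next choose a point of $\cE$ whose first coordinate $\xi$ satisfies $3/4<1/q+\xi<1$. The midpoint between it and $\by$ has coordinates less than $1/2$ and $1/3$. Moving this midpoint slightly towards $\by$, we find $c>2$ and $\epsilon\in(0,1/2)$ such that
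\begin{equation}\label{L23}
\|u\|_{c,3}\le NX^{1/2-\epsilon}.
\end{equation}
Hence $\|f\|_{a,6/5}\le NX^{3/2-\epsilon}$, where $1/a=1/2+1/c<1$. By \eqref{v1} and Lemma \ref{lem2}(ii),
\begin{equation}\label{pt}
\|p\|_{1,2}+\|\partial_tu\|_{1,6/5}\lesssim X^{3/2-\epsilon}\quad\text{on }Q_{\rho+4\delta/5}.
\end{equation}
Let $\psi$ be a cut-off for $Q_\rho\subset Q_{\rho+\delta/5}$ and $g=u\cdot\nabla\psi$. By \eqref{LEI}, \eqref{cubic}, and \eqref{L23},
\begin{equation}\label{en2}
\|u\|_{V(Q_\rho)}^2\le NYX^2+N\delta^{-2}X+N\sup_{t_1}\Big|\int_{\{t<t_1\}}pg\Big| .
\end{equation}

\emph{The test function.} Take radial cut-offs $\eta_1(x)$ and $\eta_2(x)$ for the consecutive pairs of balls of radii $\rho+2\delta/5$, $\rho+3\delta/5$, $\rho+4\delta/5$. Let $\zeta_0$ be the Newtonian potential of the even extension of $g$, with $\Delta\zeta_0=g$ in $\R^3_+$, and let $\zeta=\eta_1\zeta_0$. Then $\partial_3\zeta=0$ on $\{x_3=0\}$. Write $\Delta\zeta=g+g_1$. Since $\zeta_0$ is harmonic near the support of $\nabla\eta_1$, for a.e.\ $t$,
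\begin{gather*}
|g_1|+|D^2\zeta-\eta_1D^2\zeta_0|\lesssim\|u\|_{L_1},\qquad\|D^2\zeta_0\|_{L_3}\le N\delta^{-1}\|u\|_{L_3},\\
\|\nabla\zeta\|_{W^1_2}\lesssim\|u\|_{L_2},\qquad\|\nabla\partial_t\zeta\|_{L_2}\lesssim\|\partial_tu\|_{L_{6/5}}+\|u\|_{L_2}.
\end{gather*}
Let $\hat\zeta$ be the Poisson extension to $\R^3_+$ of the trace of $\zeta$. With $\lambda=X^{1+\epsilon}$, put
$$
E(t,x)=\eta_2(x)\big(\nabla'\hat\zeta(t,x',\lambda x_3),0\big),\qquad\Psi=\nabla\zeta-E .
$$
In the interior case $E=0$. In both cases $\Psi(t)\in\mathring W^1_2(\Omega_{\rho+4\delta/5})$. Apply Dirichlet's principle to $\zeta$, $D'\zeta$, and $\partial_t\zeta$, and note that $\Div E$ contains only tangential derivatives. We get
\begin{gather*}
\|E\|_{L_2}+\|\Div E\|_{L_2}\lesssim\lambda^{-1/2}\|u\|_{L_2},\qquad\|\nabla E\|_{L_2}\lesssim\lambda^{1/2}\|u\|_{L_2},\\
\|\partial_tE\|_{L_2}\lesssim\lambda^{-1/2}\big(\|\partial_tu\|_{L_{6/5}}+\|u\|_{L_2}\big).
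\end{gather*}
The Poisson kernel at height $x_3$ has norm $N/x_3$ in $L_2(\R^2)$. So the trace inequality also gives $\|x_3E\|_{L_\infty}\lesssim\lambda^{-1}\|u\|_{L_2}$.

\emph{The pressure flux.} By \eqref{pt} we may test the equation with $\Psi$. Since $\Div\Psi=g+g_1-\Div E$ and $\int\partial_tu\cdot\nabla\zeta\,dx=0$, we obtain, with all integrals over $\{t<t_1\}$,
$$
\int pg=-\int pg_1+\int p\Div E-\int\partial_tu\cdot E+\int\nabla u:\nabla\Psi+\int f\cdot E-Y\int u\otimes u:D^2\zeta .
$$
The first term is $\lesssim X$, because $\|p\|_{1,1}\le1$. In the third term we integrate by parts in time. This is justified by mollification, since $\partial_tu\in L^t_1L^x_{6/5}$, $u\in L^t_\infty L^x_2$, $\partial_tE\in L^t_1L^x_2$, and $E\in L^t_\infty L^x_6$. By \eqref{pt}, the second and third terms are
$$
\lesssim\lambda^{-1/2}X^{5/2-\epsilon}\le X^{2-\epsilon}.
$$
By \eqref{L23}, the fourth term is $\lesssim\lambda^{1/2}X\|u\|_{2,2}\lesssim X^{2-\epsilon/2}$. By Hardy's inequality, the fifth is bounded by
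$$
\|u/x_3\|_{2,2}\|\nabla u\|_{2,2}\|x_3E\|_{\infty,\infty}\lesssim\lambda^{-1}X^3=X^{2-\epsilon}.
$$
By \eqref{cubic} and \eqref{L23}, the last term is at most $NYX^2+N\delta^{-\kappa}X^{2-2\epsilon}$. Returning to \eqref{en2},
$$
\|u\|_{V(Q_\rho)}^2\le NYX^2+N\delta^{-\kappa}X^{2-\epsilon/2}.
$$
By \eqref{small}, this proves \eqref{claim2}.
\end{proof}

\appendix
\section{Failure of the interior estimate above the critical line}\label{app}

We prove Theorem \ref{thm3} by sending a small fast vortex ring into $B$. We use cylindrical coordinates $(\varrho,\vartheta,z)$. Let $V$ solve the Navier-Stokes equations in $\R^3$ with viscosity $\nu\in(0,1)$ and be axisymmetric without swirl. Assume that $\xi=(\curl V)_\vartheta/\varrho$ is initially a fixed nonzero, nonnegative function in $C_0^\infty(B)$.

We recall some known facts; see \cite{FS}. The solution is global and smooth, $\xi$ decays rapidly in space, and
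$$
\partial_t\xi+V\cdot\nabla\xi=\nu\big(\partial_\varrho^2+3\varrho^{-1}\partial_\varrho+\partial_z^2\big)\xi .
$$
Moreover $\xi\ge0$, the norms $\|\xi\|_{L_1}$ and $\|\xi\|_{L_\infty}$ do not increase, $I=\int\varrho^2\xi\,dx$ is conserved, and $\|V\|_{L_\infty}\le NI^{1/4}\|\xi\|_{L_1}^{1/4}\|\xi\|_{L_\infty}^{1/2}$.

For $1<s<2$, the velocity of a circular filament of radius $\varrho$ and unit circulation has $L_s$ norm $N_s\varrho^{3/s-1}$. By Minkowski's inequality, $\|V\|_{L_s}\le N_s\int(1+\varrho^2)\xi\,dx$. Hence, uniformly in $t$ and $\nu$,
\begin{equation}\label{Vs}
\|V(t)\|_{L_s}\le N_s,\qquad1<s\le\infty .
\end{equation}
With $E_0=\|V(0)\|_{L_2}^2$, the energy identity gives
\begin{equation}\label{VE}
\|V(t)\|_{L_2}^2\ge E_0-2\nu tI\|\xi(0)\|_{L_\infty}.
\end{equation}

The next lemma is a consequence of Lamb's classical formula for the motion of the vortex centroid (see \cite{Sa}).

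\begin{lemma}\label{lem5}
We have $\frac d{dt}\int z\varrho^2\xi\,dx\ge\frac12\|V\|_{L_2}^2$.
\end{lemma}

\begin{proof}
Let $\omega=\varrho\xi$. The stream function $S$, for which $\varrho V_z=S_\varrho$ and $\varrho V_\varrho=-S_z$, equals $\int H\bar\omega\,d\bar\varrho\,d\bar z$, where $\bar\omega=\omega(\bar\varrho,\bar z)$ and
$$
H=\frac{\varrho\bar\varrho}{4\pi}\int_0^{2\pi}\frac{\cos\vartheta\,d\vartheta}{(\varrho^2+\bar\varrho^2-2\varrho\bar\varrho\cos\vartheta+(z-\bar z)^2)^{1/2}}.
$$
This kernel is symmetric and homogeneous of degree one. Differentiating and pairing $\vartheta$ with $\pi-\vartheta$, we see that $(z-\bar z)\partial_zH\le0$. The viscous term does not contribute to the derivative in the lemma. By symmetrization and Euler's identity, this derivative equals
$$
2\pi\int(\varrho S_\varrho-2zS_z)\,\omega\,d\varrho\,dz=\pi\iint\big(H-3(z-\bar z)\partial_zH\big)\omega\bar\omega\ge\pi\int S\omega\,d\varrho\,dz=\tfrac12\|V\|_{L_2}^2 .\qedhere
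$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Increasing $r$ slightly, we may assume $r>1$. Fix $0<\alpha<\min\{1/2,\,2/q+3/r-2\}$. For small $\ell>0$ put
$$
U=\ell^{-2-\alpha},\qquad\nu=(U\ell)^{-1},\qquad L=16I/E_0,\qquad T=L/\ell .
$$
We claim that there is a point $(t_*,x_*)$ with $0\le t_*\le T$, $|x_*|\ge2/\ell$, and $|V(t_*,x_*)|>\ell$.

Suppose not. Since $\nu T=L\ell^\alpha\to0$, \eqref{VE} and Lemma \ref{lem5} give
$$
\int z\varrho^2\xi(T)\,dx\ge E_0T/4-I=4I/\ell-I .
$$
Take a smooth convex function $F(z)$ with $F=0$ for $z\le2/\ell$, $F=z-3/\ell$ for $z\ge4/\ell$, and $F''\le N\ell$. Let $m(t)=\int F(z)(1+\varrho^2)\xi\,dx$, so that $m(0)=0$. We integrate by parts and drop the nonpositive contribution of the axis. Since $|V|\le\ell$ on the support of $F$,
$$
m'\le\int\big((F'V_z+\nu F'')(1+\varrho^2)+2F\varrho V_\varrho\big)\xi\,dx\le N\ell+\ell m .
$$
Hence $m(T)\le Ne^L$. As $z\le F(z)+3/\ell$, we get $\int z\varrho^2\xi(T)\,dx\le3I/\ell+Ne^L$. This is a contradiction for small $\ell$, and the claim follows.

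Let $t_0=-t_*\ell/U$, so that $-L/U\le t_0\le0$. For $t\ge t_0$ define
$$
u(t,x)=UV(t_*+Ut/\ell,\ x_*+x/\ell).
$$
With the rescaled pressure of $V$, it solves \eqref{NS}. The vorticity of $u(t_0)$ is supported in $B(-\ell x_*,\ell)$, which does not meet $B$. So $u(t_0)=\nabla\Phi$ in $B$, with $\Phi$ harmonic and of zero mean. For $t<t_0$ put
$$
u=\chi(t)\nabla\Phi,\qquad p=-\chi'(t)\Phi-\tfrac12\chi^2(t)|\nabla\Phi|^2,\qquad\chi(t)=(1+U(t-t_0))_+ .
$$
Then $(u,p)$ solves \eqref{NS} in $Q$, $u$ is Lipschitz in $t$ and smooth in $x$, and $p$ is bounded. Hence \eqref{LEI} holds with equality.

The solution vanishes outside a time interval of length $(L+1)/U$, and \eqref{Vs} gives $\|u(t)\|_{L_s(B)}\le N_sU\ell^{3/s}$ for $s>1$. For $t>t_0$, the Calder\'on-Zygmund estimate gives $\|p(t)\|_{L_{6/5}}\le NU^2\ell^{5/2}$. For $t<t_0$, we use $\|\Phi\|_{L_1(B)}\le N\|u(t_0)\|_{L_{6/5}(B)}$. Therefore, as $\ell\to0$,
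$$
\|u\|_{q,r}\le NU^{1-1/q}\ell^{3/r}\le N\ell^{2/q+3/r-2-\alpha}\to0,\qquad
\|u\|_{\infty,1}+\|p\|_{1,1}\le NU\ell^{5/2}=N\ell^{1/2-\alpha}\to0,
$$
whereas $|u(0,0)|>U\ell\to\infty$.
\end{proof}

\end{document}
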